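# Real Hochschild homology as a Loday construction: a proof from one universal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenstrauss, Richter and Zou identified the Real $D_{2m}$-Hochschild homology of a $D_2$-Tambara functor with the homotopy of a Loday construction on the $2m$-gon. We give a short proof for all $m\ge1$. Since the rotations act freely on the polygon, the Loday construction can be defined by one universal property. Its functoriality is then Yoneda's lemma, and its value on the polygon is read off from the list of simplices.

## 1. The theorem

Fix $m\geq 1$ and put
$$G=D_{2m}=\langle r,s\mid r^m=s^2=(rs)^2=e\rangle,\qquad D=\langle s\rangle,\qquad D'=\langle rs\rangle .$$
Let $\varphi$ be the automorphism of $G$ with $\varphi(r)=r$ and $\varphi(rs)=s$. Let $R$ be a $D$-Tambara functor with underlying ring $A=i_eR=R(D/e)$, and write
$$R_D=R,\qquad R_{D'}=\varphi^*R,\qquad R_e=A .$$
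For $K=D,D'$ there is a map of $G$-Tambara functors
$$\alpha_K\colon\ N_e^GA\xrightarrow{\ \xi\ }N_K^GN_e^KA\xrightarrow{\ N_K^G\varepsilon\ }N_K^GR_K. \tag{1}$$
Here $\xi$ is the transitivity isomorphism for norms, and $\varepsilon$ is the counit, adjoint to the identity of $A$.

The polygon $P=P_{2m}$ is the one-dimensional simplicial $G$-set with two orbits of vertices, $Gx\cong G/D$ and $Gx'\cong G/D'$, and one free orbit $Gy$ of nondegenerate edges. The edge $y$ runs from $x$ to $x'$.

In [LRZ], the Loday construction $\mathcal L_P^{G;D}(R)$ is defined by decomposing each $P_n$ into orbits, using $x$, $y$ and $x'$, and applying these rules:

* an orbit $G/K$, for $K=e,D,D'$, gives $N_K^GR_K$;
* disjoint unions give box products, maps from $\varnothing$ give units, and fold maps give multiplications;
* the projection $G/e\to G/K$ gives $\alpha_K$.

There is also a rule for automorphisms of orbits. We will see that the structure maps of $P$ do not involve it.

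**Theorem** ([LRZ, Theorem 5.4]). *For every $m\ge 1$ and every $D$-Tambara functor $R$, these rules define a simplicial $G$-Tambara functor, and*
$$\mathcal L_P^{G;D}(R)\ \cong\ B\big(N_D^GR,\ N_e^Gi_eR,\ N_{D'}^G\varphi^*R\big),$$
*with module structures given by (1). Its homotopy Mackey functors are the Real Hochschild homology $\underline{\mathrm{HR}}{}_*^{D_{2m}}(R)$ of $R$, viewed as a discrete $E_\sigma$-ring.*

### Previous work

Real Hochschild homology is due to Angelini-Knoll, Gerhardt and Hill [AGH]. Loday constructions whose input is a Tambara functor for the whole group $G$ were introduced in [LRZ0], building on work of Mazur, Hill–Mazur and Hoyer. The case $m=1$ of the bar description is already there.

For general $m$, the only earlier proof I know is that of [LRZ]. Its main task is to obtain a Loday construction from a Tambara functor for a subgroup. It proceeds as follows:

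1. It verifies the Tambara axioms for $\varphi^*R$ (Lemma 2.1).
2. It computes the counits for two different actions on norms (Proposition 3.1).
3. It constructs Weyl group actions on norms, using coset representatives and Eilenberg–Mac Lane spectra (Lemma 3.6).
4. It checks the simplicial identities by type of map, first for one isotropy group and then for two (Theorems 4.5 and 4.11).

### What is new

The new contribution is the proof. We replace these steps by the Lemma of Section 3. It shows that the rules above are values of **one functor, defined without choosing orbit representatives, on all finite $G$-sets on which $\langle r\rangle$ acts freely**.

The idea is to use the determinant $G\to G/\langle r\rangle\cong D$ in place of the automorphism $\varphi$. All three coefficients $R_D$, $R_{D'}$ and $R_e$ are restrictions of $R$ along this one map. No action on a norm has to be constructed and no simplicial identity has to be checked. It also plays no role whether $D$ and $D'$ are conjugate.

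The universal property is modelled on the adjunction for the ordinary tensor product in [LRZ0, Lemma 3.3]. Describing restriction by slice categories is standard; see, for example, [Sp]. No result of [LRZ] or [LRZ0] is used.

## 2. Background

All groups and $G$-sets are finite. A $G$-Tambara functor $T$ [Ta] has a value $T(Z)$ on each $G$-set $Z$. For each $G$-map $a$ it has a restriction $a^*$, a transfer $a_+$ and a norm $a_\bullet$. Morphisms are families of functions commuting with these three operations.

Restriction identifies $T(Z_1\sqcup Z_2)$ with $T(Z_1)\times T(Z_2)$, and the operations along $a_1\sqcup a_2$ act componentwise. The set $T(\varnothing)$ is a point. Along an isomorphism, transfer and norm are both inverse to restriction.

Restriction along an injective homomorphism $j\colon K\to H$ is
$$(j^*T)(Y)=T(H\times_KY).$$
This is restriction to the subgroup $j(K)$ followed by a renaming of group elements. On orbits it reads $(j^*T)(K/L)=T(H/jL)$, which is the meaning of $\varphi^*$ in [LRZ]. For the inclusion of a subgroup $K$ we write $i_K$.

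We use two standard facts, both of which also underlie [LRZ].

**(T1)** The box product $\Box$ is the coproduct of $G$-Tambara functors, and the Burnside functor is initial. The fold map is the multiplication, and the initial map is the unit [St, §9].

**(T2)** Restriction $i_K$ from $G$-Tambara functors to $K$-Tambara functors has a left adjoint $N_K^G$. On underlying commutative Green functors it coincides with the symmetric monoidal Mackey functor norm $M\mapsto\underline\pi_0N_K^G(HM)$ [U, Corollary 5.13]. See also [Ho].

For $L\le K\le G$, both $N_L^G$ and $N_K^GN_L^K$ are left adjoint to $i_L$. Hence there is a unique isomorphism $\xi$ between them that respects the adjunction units. For $L=e$ it is the regrouping of factors used in [AGH] and [LRZ]. Indeed, regrouping is a map of Tambara functors, and it respects the adjunction unit, which includes the factor indexed by $e$.

**Numbering of faces.** In $B_n(M,E,M')=M\Box E^{\Box n}\Box M'$ we number the factors $n+1,n,\dots,0$ from left to right. The face $d_i$ multiplies factors $i+1$ and $i$, and $s_i$ inserts a unit between them. This numbering matches the direction of the edges in [LRZ].

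The opposite numbering corresponds to reversing all edges. It replaces $d_i,s_i$ by $d_{n-i},s_{n-i}$ on both sides of the Theorem. This multiplies the differential by $(-1)^n$ and leaves homology unchanged.

## 3. The universal property

In this section $q\colon G\to Q$ is any surjective homomorphism, $C$ is its kernel, and $R$ is a $Q$-Tambara functor. For a $G$-set $Z$, let $\bar Z$ be the $Q$-set $Z/C=Q\times_GZ$, and use the same notation for maps. For $K\le G$ with $K\cap C=e$, put
$$R_K=(q|_K)^*R .$$
Thus $i_LR_K=R_L$ for $L\le K$.

**Lemma.** *There is a functor $X\mapsto X\otimes R$, from $G$-sets on which $C$ acts freely to $G$-Tambara functors, with the following properties.*

* **(a)** *It preserves finite coproducts.*
* **(b)** *$G/K\otimes R\cong N_K^GR_K$ whenever $K\cap C=e$.*
* **(c)** *Under (b), for $L\le K$, the projection $G/L\to G/K$ induces*
$$N_L^GR_L\xrightarrow{\ \xi\ }N_K^GN_L^Ki_LR_K\xrightarrow{\ N_K^G\varepsilon\ }N_K^GR_K .$$

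*Proof.* Let $X$ be a $G$-set and $T$ a $G$-Tambara functor. Define $F_X(T)$ to be the set of families of functions
$$f_u\colon R(\bar Z)\longrightarrow T(Z),\qquad\text{one for each $G$-map } u\colon Z\to X,$$
that commute with restrictions, transfers and norms. Explicitly, for every $G$-map $a\colon Z'\to Z$ we require
$$a^*f_u=f_{ua}\,\bar a^*,\qquad a_+f_{ua}=f_u\,\bar a_+,\qquad a_\bullet f_{ua}=f_u\,\bar a_\bullet . \tag{2}$$
This set is covariant in $T$ by composition. It is contravariant in $X$: a map $v\colon X'\to X$ sends $f$ to the family $u\mapsto f_{vu}$.

We show that $F_X$ is representable when $C$ acts freely on $X$.

*Disjoint unions.* A map $u$ to $X_1\sqcup X_2$ splits uniquely as $u_1\sqcup u_2$, and so does every map over $X_1\sqcup X_2$. The first equation of (2) forces $f_u=f_{u_1}\times f_{u_2}$. Conversely, this formula combines any two families into one, because the operations act componentwise. Hence
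$$F_{X_1\sqcup X_2}=F_{X_1}\times F_{X_2},\qquad F_\varnothing=\ast . \tag{3}$$

*Orbits.* Suppose that $K\cap C=e$. The functor $Y\mapsto G\times_KY$ is an equivalence from $K$-sets to $G$-sets over $G/K$; its inverse takes the fibre over $eK$. Families satisfying (2) transport uniquely along isomorphisms, so it suffices to give them on the objects $Z=G\times_KY$. For these,
$$R(\bar Z)=R(Q\times_KY)=R_K(Y),\qquad T(Z)=(i_KT)(Y).$$
Condition (2) now says exactly that $f$ is a morphism of $K$-Tambara functors. Therefore, naturally in $T$,
$$F_{G/K}(T)\cong\operatorname{Hom}(R_K,i_KT)\cong\operatorname{Hom}(N_K^GR_K,T). \tag{4}$$

If $C$ acts freely on $X$, then $X$ is a disjoint union of such orbits. By (3), (4) and (T1), there is an object $X\otimes R$ with
$$\operatorname{Hom}(X\otimes R,\,T)\cong F_X(T)$$
naturally in $T$. Yoneda's lemma makes $X\mapsto X\otimes R$ a functor. Statements (a) and (b) are (3) and (4).

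*Projections.* Since $G\times_LY=G\times_K(K\times_LY)$, the map $F_{G/K}(T)\to F_{G/L}(T)$ sends $f\colon R_K\to i_KT$ to its restriction $i_Lf$. The adjoint of $i_Lf$ under $N_L^K\dashv i_L$ is $f\circ\varepsilon$. So under (4) this map is precomposition with $N_K^G\varepsilon\circ\xi$, which proves (c). ∎

## 4. Proof of the Theorem

Return to $G=D_{2m}$ and apply the Lemma to the determinant
$$q\colon G\to D,\qquad q(r)=e,\quad q(s)=s .$$
It is the identity on $D$. It agrees with $\varphi$ on $D'$, since both send $rs$ to $s$. So $R_D$, $R_{D'}$ and $R_e$ have the same meaning as in Section 1, and the map in (c) for $L=e$ is $\alpha_K$. By (T1), statements (a)–(c) say that the functor $-\otimes R$ obeys the three rules.

**Step 1: the simplices of the polygon.** For $0\le j\le n+1$, let $y_j\in P_n$ be the $n$-simplex of the edge $y$ whose vertex sequence is $j$ copies of $x$ followed by $n+1-j$ copies of $x'$. Then
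$$P_n=Gy_{n+1}\sqcup Gy_n\sqcup\dots\sqcup Gy_1\sqcup Gy_0\ \cong\ G/D\sqcup(G/e)^{\sqcup n}\sqcup G/D'. \tag{5}$$
In particular $\ker q$ acts freely on $P_n$. Deleting or repeating the $i$-th vertex gives
$$d_iy_j=\begin{cases}y_j&j\le i,\\ y_{j-1}&j>i,\end{cases}\qquad\qquad s_iy_j=\begin{cases}y_j&j\le i,\\ y_{j+1}&j>i.\end{cases}$$

Thus $d_i$ merges summands $i+1$ and $i$. It does so by the fold map of $G/e$ if $0<i<n$, by the projection $G/e\to G/D'$ if $i=0$, and by the projection $G/e\to G/D$ if $i=n$. The degeneracy $s_i$ inserts $\varnothing\to G/e$ between these two summands. All other summands are mapped identically.

**Step 2: the bar construction.** Only maps covered by the three rules have occurred. The rules therefore produce exactly $[n]\mapsto P_n\otimes R$, which is a simplicial Tambara functor because $-\otimes R$ is a functor. By (5),
$$P_n\otimes R\ \cong\ N_D^GR\ \Box\ (N_e^GA)^{\Box n}\ \Box\ N_{D'}^G\varphi^*R .$$
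By Step 1, the inner faces multiply neighbouring copies of $N_e^GA$. The outer faces act on the end factors through $\alpha_D$ and $\alpha_{D'}$, and the degeneracies insert units. This is the stated bar construction.

**Step 3: Real Hochschild homology.** By definition [AGH, Definition 1.4], $\underline{\mathrm{HR}}{}^{G}_*(R)$ is the homology of the bar construction of Mackey functors
$$B\big(N_D^GR,\ N_e^GA,\ N_{\zeta D\zeta^{-1}}^Gc_\zeta R\big),$$
where $\zeta\in O(2)$ is the rotation by $\pi/m$ and $c_\zeta$ is transport along conjugation. Since $\zeta s\zeta^{-1}=\zeta^2s=rs$, we have $\zeta D\zeta^{-1}=D'$. There is only one isomorphism $D'\to D$, so $c_\zeta R=R_{D'}$. By (T2), the three terms and the multiplication on the middle one agree with ours.

It remains to compare the actions. When $R$ is viewed as a discrete $E_\sigma$-ring, $N_e^DA$ acts on it on either side through the counit $\varepsilon$ and the multiplication $\mu$. The same holds for $R_{D'}$ by transport. The actions in [AGH] are the norms of these actions. For $K=D$ the action is
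$$N_K^GR_K\Box N_e^GA\ \cong\ N_K^G(R_K\Box N_e^KA)\xrightarrow{N_K^G(1\Box\varepsilon)}N_K^G(R_K\Box R_K)\xrightarrow{N_K^G\mu}N_K^GR_K,$$
and for $K=D'$ it is the mirror image. By naturality of the monoidal structure of $N_K^G$, this composite is $1\Box\alpha_K$ followed by the multiplication of $N_K^GR_K$. That is the action in Step 2. Hence
$$\pi_*\mathcal L_P^{G;D}(R)\cong\underline{\mathrm{HR}}{}_*^{D_{2m}}(R).\qquad\blacksquare$$

## 5. Remarks

These remarks are not needed for the proof.

**Automorphisms of orbits.** The universal property determines their effect. Let $\rho_g$ be right multiplication by $g$ on $G/e$. By (2), it sends a ring map $f\colon A\to T(G/e)$ to $a\mapsto g\cdot f(q(g)^{-1}a)$. So $\rho_g$ permutes the tensor factors of $N_e^GA$ and twists them by $q(g)^{-1}$.

The twist cannot in general be omitted. For $m=1$, functoriality requires the counit $a\otimes b\mapsto a\cdot s(b)$ to be invariant under $\rho_s$. It is invariant under $a\otimes b\mapsto s(b)\otimes s(a)$, but under the bare interchange only when $s$ acts trivially on $A$. We claim agreement with the construction of [LRZ] only for the maps covered by the three rules, which include all structure maps of $P$.

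**Discrete $E_\sigma$-rings.** In [LRZ, Proposition 5.5], the construction on $P$ is extended to discrete $E_\sigma$-rings by multiplying factors in their order along an edge. Step 1 shows that faces merge only neighbours in that order, so this extension is again the bar construction of [AGH]. We do not treat the separate statement about spectra in [LRZ, Proposition 5.6].
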